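# Quantum Speedups for Dynamic Programs of Bounded Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give polynomial quantum speedups for two exact optimization problems that are classically solved by dynamic programming.

The first is the shortest path problem in a known directed acyclic graph with $N$ edges, whose weights are given by an oracle. For bounded treewidth, we determine exactly when a polynomial speedup exists. If all paths have at most $N^{1-\epsilon}$ edges, then $O(N^{1-\delta})$ quantum queries suffice for some $\delta>0$, however large the weights are. The condition on path lengths is necessary, and classical algorithms always need $\Omega(N)$ queries.

The second is the largest common subtree of two rooted $n$-node trees of bounded degree. We compute its size, and also the top-down edit distance of the trees, in quantum time $O(n^{2-\delta})$.

Both results come from one algorithm, which applies even when every maximum in the recurrence has only two arguments. The constants $\delta$ are very small. The full 2D grid, and with it the edit distance of strings, is not covered.

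## 1 Introduction

This paper is about dynamic programs in which optimization and addition alternate many times. There are two main examples.

**Shortest paths in acyclic graphs.** A directed acyclic graph with $N$ edges is known, and its edge weights can be queried. The goal is to compute the distance between two given vertices. Ambainis et al. [4] proposed the directed $n\times n$ grid as a black-box model of the dynamic program for edit distance, and proved an $\Omega(n^{1.5-\epsilon})$ lower bound already for connectivity. They asked for a subquadratic algorithm, for new approaches to directed connectivity, and for further dynamic programs that admit a quantum speedup.

The general quantum shortest path algorithms [15, 17] use $\tilde O(\sqrt{|V|N})$ queries, which is no improvement on sparse graphs. The faster algorithms of [24] need additional conditions on the instance.

The difficulty is present in graphs much simpler than the grid. Consider a complete binary formula with $N$ inputs whose levels alternate between $\max$ and $+$. Up to a sign, this is a shortest path problem in a series-parallel graph. As in the grid, a path uses about $\sqrt N$ inputs. But quantum maximum finding saves nothing on two arguments, and nesting it multiplies the cost by a constant at every level.

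For AND-OR formulas this overhead can be avoided [20], and MIN-MAX trees reduce to AND-OR formulas by comparison with a threshold [14]. That reduction does not pass through an addition gate. Other related results are quantum divide and conquer [2, 13], AND/OR search over pseudo-trees [25], and approximation algorithms for trees with averaging nodes [19, 23]. We know of no earlier $N^{1-\Omega(1)}$ bound for the exact value of the formula above on arbitrary inputs.

**Our results.** Let $\ell$ be the largest number of edges on a path, and suppose every edge lies on a path from the source to the target. For graphs of bounded treewidth, we show:

- if $\ell\le N^{1-\epsilon}$, then $O(N^{1-\delta})$ quantum queries suffice, where $\delta>0$ depends only on $\epsilon$ and the treewidth (Theorem 5);
- $\Omega(\ell)$ quantum queries and $\Omega(N)$ classical queries are necessary (Theorem 7).

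So a polynomial speedup exists if and only if paths are polynomially shorter than the input. The upper bound also covers directed connectivity in these graphs, $(\max,+)$ formulas of any shape, and exact values of one-player games with chance moves.

**Comparing two trees.** The largest common subtree problem asks for the largest rooted tree that occurs, starting at the root, in each of two given $n$-node trees. For bounded degree, dynamic programming takes time $O(n^2)$. The same is true of Selkow's top-down edit distance [22].

Abboud et al. [1] reduced Orthogonal Vectors to the largest common subtree problem, even on binary trees of height $(1+o(1))\log n$. At that height they found a subquadratic randomized algorithm for the Boolean special case, subtree isomorphism. Their reduction gives a quadratic lower bound under the strong exponential time hypothesis. Subexponential algorithms for SAT have since been announced (see [18]), so we claim separations from classical algorithms only in the query model.

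**Our results.** For trees of bounded degree and any height, both problems can be solved in quantum time $O(n^{2-\delta})$ (Theorem 9). This remains true when an oracle gives an arbitrary score to each pair of nodes. That version needs $\Omega(n^2)$ classical queries.

These results do not settle the question of [4] about the grid, which has unbounded treewidth.

## 2 Definitions

Logarithms are binary, $[\ell]=\{1,\dots,\ell\}$, and $\max\emptyset=-\infty$.

**Model of computation.** The input is a list of $N$ numbers from a finite subset of $\mathbb Z\cup\{-\infty\}$. A query returns one whole number and may be made in superposition. Algorithms must be correct with probability at least $2/3$. Our query upper bounds do not depend on the size of the numbers.

Time is measured on a quantum random access machine, with the random access gates of [3]. In particular, different branches of a superposition may run different subroutines, padded to a common running time.

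**Graded programs.** A *graded program* of width $t\ge2$ with $\ell$ grades is a rooted tree with the following data.

- Every node has at most $t$ children and at most $t$ *states*. Every state $s$ has a nonempty *support* $\operatorname{supp}(s)\subseteq[\ell]$.
- Every leaf $e$ has a *grade* in $[\ell]$ and a single state. The support of this state consists of that grade, and its value is the input $x_e$.
- Every state $s$ of an internal node has a family of *rules*. A rule is a nonempty set of states of the node's children, whose supports are pairwise disjoint subsets of $\operatorname{supp}(s)$. The value of $s$ is
$$F(s)=\max_{R\text{ a rule of }s}\ \sum_{s'\in R}F(s').$$

Only the numbers $x_e$ are unknown. We write $N$ for the number of leaves and $H$ for the height. The disjointness condition ensures that a solution uses each grade at most once, just as a path in a layered graph uses each layer at most once.

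The notation $\tilde O$ hides factors polynomial in $H$, $\log(N\ell)$ and the bit length of an input number.

**Profiles.** Let $w_\tau(v)$ be the number of leaves of grade $\tau$ in the subtree of $v$. The *profile* of a state $s$ of $v$ is the list of pairs $(\tau,w_\tau(v))$ with $\tau\in\operatorname{supp}(s)$ and $w_\tau(v)>0$. By induction, a state with an empty profile has value $-\infty$.

A program is *explicit* if the rules and the profile of any state can be computed in time $\tilde O(1+p)$, where $p$ is the length of that profile.

## 3 A quantum algorithm for graded programs

**Theorem 1.** *For every $t\ge2$ and $\gamma>0$ there is $\delta>0$ with the following property. The values of all root states of a graded program of width $t$ can be computed with*
$$O\big(2^{\gamma\delta H}\,N^{1-\delta}\,\ell^{\delta}\big)$$
*quantum queries. For explicit programs, the same bound with $\tilde O$ holds for the running time.*

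The idea is easiest to see on the alternating formula from the introduction, ignoring errors. Cutting it at depth $2j$ leaves $4^j$ subformulas. They fall into $2^j$ groups of size $2^j$, and a solution uses one subformula from each group.

Evaluate all groups but one by ordinary recursive calls. The value of the formula is then a maximum over the members of the last group, with known offsets. Quantum maximum finding [16] brings the total number of calls to
$$4^j-2^j+O(2^{j/2}),$$
which is less than $4^j$ for a large constant $j$. The overhead of quantum search is paid only on the postponed group, so this small saving compounds over the levels.

Computing part of the data directly and searching the rest is a familiar device [5, 11]. Compounding a small saving is familiar from randomized game tree evaluation [21]. To combine them we need two further ingredients. Section 3.1 controls the errors of many small searches at once. Section 3.2 finds a group to postpone in an arbitrary program, where states share their inputs and subproblems have unequal costs. The algorithm itself is in Section 3.3.

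### 3.1 Finding many maxima

The next lemma adapts the simultaneous minimum finding of [15] to values computed with one-sided error. As in [12], getting all the answers right costs no logarithmic factor.

**Lemma 2 (Appendix A).** *There are an absolute constant $c_0$ and an algorithm* Maxima *with the following properties. The algorithm is given $g$ groups of $m$ items each, and a quantum procedure that outputs a number for any item. It makes at most $c_0g\sqrt m$ calls to the procedure and its inverse. For each group, it returns $-\infty$ or a possible output of the procedure on an item of that group.*

*Suppose that on each item $i$ the output never exceeds a number $b_i$, and equals $b_i$ with probability at least $1/2$. Then, with probability at least $1/2$,* Maxima *returns the largest $b_i$ of every group simultaneously.*

### 3.2 Choosing what to postpone

**Parameters.** Let $\kappa$ be a power of two that is sufficiently large in terms of $t$ and $\gamma$. Set
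$$K=2^\kappa,\qquad D=\lfloor\kappa/\log t\rfloor,\qquad m=\kappa^5,\qquad \zeta=2^{-t}/\kappa .$$
Choose $\delta\in[K^{-3},K^{-2}]$ with $2^\delta$ rational, and put $\lambda=(16\kappa m)^\delta$. For large $\kappa$,
$$\log(K/\zeta)+2\le2\kappa,\qquad K^\delta\Big(1-\frac{\zeta^2}{2K}\Big)\le1,\qquad \lambda\le2^{\gamma\delta D}.\tag{1}$$

**Merging levels.** Insert nodes with one child above the leaves, so that all leaves have depth $D\lceil H/D\rceil$. Then keep only the nodes whose depth is divisible by $D$, substituting rules into rules. Values and profiles do not change, and the supports within a rule remain disjoint.

Every node now has at most $K$ children, but still at most $t$ states. We work with this tree for the rest of the section and write $h(v)$ for the height of $v$ in it.

**The potential.** Let $\varphi$ be the function that agrees with $y^{1-\delta}$ at $y=0,1,2,4,\dots$ and is linear in between. We use it in place of $y^{1-\delta}$ only to keep all quantities rational.

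The function $\varphi$ is increasing and concave. It satisfies $\varphi(y)\le y^{1-\delta}$ and $\varphi(2y)\ge2^{1-\delta}\varphi(y)$. Hence, if $q$ is a power of two and $y_1,\dots,y_q\ge0$,
$$\sum_{i=1}^q\varphi(y_i)\le q\,\varphi\Big(\frac1q\sum_{i=1}^q y_i\Big)\le q^\delta\varphi\Big(\sum_{i=1}^q y_i\Big).\tag{2}$$

A *task* $P=(v,\Sigma)$ asks for the values of a set $\Sigma$ of states of a node $v$. Let $A(P)$ be the set of grades that occur in the profiles of these states, and define
$$\Psi(P)=\sum_{\tau\in A(P)}\varphi(w_\tau(v)),\qquad \Phi(P)=\lambda^{h(v)}\Psi(P).$$
If $\Psi(P)=0$, all requested values are $-\infty$. Otherwise $\Phi(P)\ge|A(P)|\ge1$. We will solve $P$ with $O(\Phi(P))$ queries.

For a child $c$ of $v$, let $P_c$ ask for those states of $c$ that occur in rules of states in $\Sigma$. Then $A(P_c)\subseteq A(P)$. For a grade $\tau$, obtain $P_c^{-\tau}$ from $P_c$ by dropping the states whose support contains $\tau$.

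**Lemma 3.** *For every task $P$ at an internal node there is a set $C$ of children, together with a grade $\tau$ if $C\neq\emptyset$, such that:*

1. *Either $C=\emptyset$, or $|C|=m$ and the numbers $\Phi(P_c)$, $c\in C$, are positive and within a factor $2$ of each other.*
2. *With $P'_c=P_c^{-\tau}$ for $c\in C$ and $P'_c=P_c$ for $c\notin C$,*
$$\sum_c\Phi(P'_c)+\frac\zeta2\sum_{c\in C}\Phi(P_c)\le2^{-\delta}\Phi(P).\tag{3}$$

We call the children in $C$ *postponed*, and the tasks $P'_c$ the *direct subtasks* of $P$.

*Proof.* After division by $\lambda^{h(v)-1}$, inequality (3) becomes
$$\sum_c\Psi(P'_c)+\frac\zeta2\sum_{c\in C}\Psi(P_c)\le(8\kappa m)^\delta\,\Psi(P).\tag{4}$$
Let $U=\sum_c\Psi(P_c)$. If $U=0$, take $C=\emptyset$. So assume $U>0$. Applying (2) to each grade gives
$$U\le K^\delta\Psi(P).\tag{5}$$

Give each pair $(c,\tau)$ with $\tau\in A(P_c)$ the *mass* $\varphi(w_\tau(c))$. The total mass is $U$. Call such a pair *useful* if
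$$\Psi(P_c)\ge\zeta U/K\qquad\text{and}\qquad\Psi(P_c^{-\tau})\le(1-\zeta)\Psi(P_c).$$

We first bound the mass of the other pairs. Those that violate the first condition have total mass at most $\zeta U$.

For the second condition, fix $c$. Partition $A(P_c)$ into at most $2^t-1$ cells, according to which states of $P_c$ have the grade in their support. Passing to $P_c^{-\tau}$ removes the whole cell of $\tau$ from $A(P_c)$. So if $(c,\tau)$ violates the second condition, its cell has mass less than $\zeta\Psi(P_c)$. Such pairs have total mass at most $(2^t-1)\zeta U$.

The pairs that are not useful therefore have mass $\beta U$, where
$$\beta\le2^t\zeta=1/\kappa .$$

*Case 1: every grade occurs in at most $2\kappa m$ useful pairs.* Take $C=\emptyset$.

For $\tau\in A(P)$, let $u_\tau$ be the sum of $w_\tau(c)$ over the useful pairs $(c,\tau)$, and $u'_\tau$ the sum over the other pairs. By (2), the masses of these two sets of pairs are at most $(2\kappa m)^\delta\varphi(u_\tau)$ and $K^\delta\varphi(u'_\tau)$. Also,
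$$\varphi(u_\tau)+\varphi(u'_\tau)\le2^\delta\varphi(w_\tau(v)).$$
Summing over $\tau$ gives
$$\Big((1-\beta)(2\kappa m)^{-\delta}+\beta K^{-\delta}\Big)U\le2^\delta\Psi(P).$$
By the weighted AM–GM inequality and $K^\beta\le2$, the factor in front of $U$ is at least
$$(2\kappa m)^{-\delta(1-\beta)}K^{-\delta\beta}\ge(4\kappa m)^{-\delta}.$$
Thus $U\le(8\kappa m)^\delta\Psi(P)$, which is (4).

*Case 2: some grade $\tau$ occurs in more than $2\kappa m$ useful pairs.* The corresponding numbers $\Psi(P_c)$ lie in $[\zeta U/K,U]$. By (1), $\lfloor\log\Psi(P_c)\rfloor$ takes at most $2\kappa$ values on them. Let $C$ consist of $m$ of these children with the same value.

Put $E=\sum_{c\in C}\Psi(P_c)$, so that $E\ge\zeta U/K$. Usefulness gives $\sum_c\Psi(P'_c)\le U-\zeta E$. By (5) and (1), the left side of (4) is at most
$$U-\frac\zeta2E\le\Big(1-\frac{\zeta^2}{2K}\Big)U\le\Psi(P).\qquad\blacksquare$$

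**Recovering the postponed part.** Suppose $C\ne\emptyset$, and that answers to the direct subtasks of $P=(v,\Sigma)$ have been stored. For each $s\in\Sigma$, form a group of $m$ items $(P,s,c)$, one for each $c\in C$.

The *item procedure* for $(P,s,c)$ solves the full task $P_c$ recursively. It then returns the value of the best rule of $s$, computed from

- the new answers for the states of $c$;
- the stored answers for the direct subtasks at the other children;
- $-\infty$ for the dropped states of the children in $C\setminus\{c\}$.

Let $b_{P,s,c}$ be the result when all these answers are exact. Clearly $b_{P,s,c}\le F(s)$. A rule contains at most one state whose support contains $\tau$, so it contains at most one dropped state. Every rule is therefore evaluated correctly for some $c\in C$, and
$$F(s)=\max_{c\in C}b_{P,s,c}.\tag{6}$$

### 3.3 The algorithm

Set
$$J=K^4,\qquad L=J\kappa,\qquad r=\lceil\log(4J(L+1))\rceil .$$
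Then $K^J=2^L$ and $r=O(\kappa)$. One call of the algorithm handles $J$ levels of the tree. Searches that occur at the same level and have similar costs are run together.

> **Algorithm 1.** Solve$(P)$, for a task $P=(v,\Sigma)$.
>
> 1. If $\Psi(P)=0$, return $-\infty$ for every state. If $h(v)<J$, expand the rules down to the leaves, query those leaves, and return the exact values.
> 2. Let $\mathcal L_0=\{P\}$. For $j=0,\dots,J-1$, apply Lemma 3 to every task in $\mathcal L_j$, and let $\mathcal L_{j+1}$ consist of all their direct subtasks.
> 3. Call Solve $L+2$ times on each task in $\mathcal L_J$. Store the largest answer for each state.
> 4. For $j=J-1,\dots,0$:
>    - (a) For each task in $\mathcal L_j$ with no postponed children, evaluate its rules on the stored answers and store the results.
>    - (b) For each other task $Q\in\mathcal L_j$, let $\pi(Q)$ be the largest $\Phi(Q_c)$ over its postponed children. Let $\pi^*$ be the largest $\pi(Q)$ at this level. Round $\pi(Q)$ up to the nearest number $\bar\pi(Q)$ in $\{2^{-i}\pi^*:0\le i\le L\}$. Tasks with the same $\bar\pi$ form a *batch*.
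>    - (c) For each batch, run Maxima $r$ times on all the groups of its tasks, with the item procedure. Store the largest answer for each group.
> 5. Return the stored answers for $P$.

**Proposition 4.** *Let $B=K^J$. The call* Solve$(P)$ *makes at most $B\,\Phi(P)$ queries. Its answers never exceed the true values, and with probability at least $1/2$ they are all exact. For an explicit program it takes time $\tilde O(1+\Phi(P))$.*

*Proof.* We use induction on $h(v)$. If the call ends in Step 1, its answers are exact. It makes no queries when $\Phi(P)=0$, and at most $B\le B\,\Phi(P)$ queries otherwise. From now on, assume that it continues past Step 1.

**Correctness.** Every answer is obtained by sums and maxima from numbers that do not exceed the corresponding true values. So no answer is too large.

There are at most $2^L$ tasks in $\mathcal L_J$. Step 3 therefore fails with probability at most $2^L2^{-(L+2)}=1/4$.

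Suppose all answers stored before some batch is processed are exact. By induction, the item procedure satisfies the hypothesis of Lemma 2. By (6), the batch fails with probability at most $2^{-r}$. There are at most $J(L+1)$ batches, so Step 4 adds at most $1/4$ to the failure probability.

**Number of queries.** Let $\Phi_j=\sum_{Q\in\mathcal L_j}\Phi(Q)$. Let $E_j$ be the sum of $\Phi(Q_c)$ over all $Q\in\mathcal L_j$ and all postponed children $c$ of $Q$. By (3),
$$\Phi_{j+1}+\frac\zeta2E_j\le2^{-\delta}\Phi_j .$$
Iterating and telescoping, respectively, give
$$\Phi_J\le2^{-\delta J}\Phi(P)\le2^{-K}\Phi(P),\qquad\sum_{j<J}E_j\le\frac2\zeta\Phi(P).\tag{7}$$
So Step 3 makes at most $(L+2)2^{-K}B\,\Phi(P)$ queries.

Consider level $j$ in Step 4. The first part of Lemma 3 gives $\sum_Q\pi(Q)\le2E_j/m$. We also have $\bar\pi(Q)\le2\pi(Q)+2^{-L}\pi^*$, and there are at most $2^L$ tasks. Hence
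$$\sum_Q\bar\pi(Q)\le3\sum_Q\pi(Q)\le\frac{6E_j}m .$$

A batch of $q$ tasks has at most $tq$ groups. By induction, one call to its item procedure makes at most $B\bar\pi$ queries, even on a superposition of items. The batch thus costs at most $rc_0tq\sqrt m\,B\bar\pi$ queries, and the whole level costs at most $6rc_0tBE_j/\sqrt m$.

By (7), the total number of queries is at most $\eta B\,\Phi(P)$, where
$$\eta=(L+2)2^{-K}+\frac{12\,rc_0t}{\zeta\sqrt m}=O\Big(\frac{t2^t}{\sqrt\kappa}\Big).\tag{8}$$
The implied constant is absolute, so $\eta\le1$ for large $\kappa$.

**Running time.** Apart from its recursive calls, Solve$(P)$ inspects a constant number of states. All of them are reached from $\Sigma$ through rules, so their profiles have length at most $|A(P)|\le\Phi(P)$. These profiles determine the potentials, the useful pairs and the choices in Lemma 3. The nonrecursive work is therefore at most $W\Phi(P)$, for some $W=\tilde O(1)$.

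Padding a recursive call, making it unitary, inverting it and reflecting about its initial workspace multiply its time bound by at most an absolute constant $c_1$. By (8), we may choose $\kappa$ so large that $c_1\eta\le1/2$. The computation above then shows, by induction, that the time is at most $2W\Phi(P)$. ∎

*Proof of Theorem 1.* Let $P$ ask for all root states. Run Solve$(P)$ twice and keep the larger answer for each state. All answers are exact with probability at least $3/4$.

By concavity, $\Psi(P)\le\sum_{\tau\in[\ell]}w_\tau(\mathrm{root})^{1-\delta}\le N^{1-\delta}\ell^\delta$. By (1), $\lambda^{h(\mathrm{root})}\le2^{\gamma\delta(H+D)}$. The theorem now follows from Proposition 4. ∎

## 4 Quantum complexity of shortest paths in graphs of bounded treewidth

Let $G$ be a directed acyclic graph with $N$ edges, a source $a$ and a target $z$. Assume that every vertex and edge lies on a path from $a$ to $z$. The *depth* $\ell$ of $G$ is the largest number of edges on a path. Treewidth refers to the underlying undirected graph.

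The problem $\mathrm{Dist}_G$ asks for the distance from $a$ to $z$, given an oracle for edge weights in $\mathbb Z\cup\{+\infty\}$. With weights in $\{0,+\infty\}$, it is directed connectivity in an unknown subgraph of $G$.

Let $\operatorname{lev}(p)\in\{0,\dots,\ell\}$ be the largest number of edges on a path ending at the vertex $p$. It increases strictly along every edge.

### 4.1 Upper bound

**Theorem 5.** *For every $k$ and $\epsilon>0$ there is $\delta>0$ with the following property. If $G$ has treewidth at most $k$ and depth at most $N^{1-\epsilon}$, then $\mathrm{Dist}_G$ can be solved with $O(N^{1-\delta})$ quantum queries. After $\tilde O(N)$ classical preprocessing that does not depend on the weights, the time is $\tilde O(N^{1-\delta})$.*

*Proof.* We may assume that $G$ has no parallel edges. Otherwise, subdivide every edge and give one half weight $0$. This doubles $N$ and $\ell$, and keeps the treewidth at most $\max(k,2)$.

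For fixed $k$, a graph of treewidth $k$ with $O(N)$ vertices has a rooted binary tree decomposition of width at most $3k+2$ and height $O(\log N)$, which can be found in linear time [7, 8]. Add $a$ and $z$ to every bag. Attach each edge of $G$ as a new leaf to one bag containing both of its ends. Delete the bags with no edge below them. We turn the resulting tree into a graded program of width $t=(3k+5)^2$.

The leaf of an edge $e=(p,q)$ has grade $\operatorname{lev}(q)$. Its state is named $(p,q)$, and $x_e$ is the negative of the weight of $e$.

The states of a bag $v$ are the pairs $(p,q)$ of its vertices with $\operatorname{lev}(p)<\operatorname{lev}(q)$. The support of such a state is $\{\operatorname{lev}(p)+1,\dots,\operatorname{lev}(q)\}$. Its rules are the chains
$$(p_0,p_1),\ (p_1,p_2),\ \dots,\ (p_{j-1},p_j)$$
of states of children of $v$, with $p_0=p$, $p_j=q$ and all $p_i$ in the bag $v$. Levels increase along a chain, so the supports in a rule are disjoint subsets of the support of $(p,q)$.

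We claim that $-F(p,q)$ is the distance from $p$ to $q$ using the edges below $v$. By induction, every rule of finite value describes such a path.

Conversely, cut such a path at all its vertices in the bag $v$. A vertex outside this bag occurs below at most one child of $v$. So each segment is either an edge attached to $v$, or uses only edges below a single child bag. In the second case, both ends of the segment belong to that child bag, because the bags containing a vertex are connected. The segments therefore form a rule, which proves the claim.

The answer is $-F(a,z)$ at the root. We have $H\le c\log N$ for a constant $c$, and Theorem 1 with $\gamma=\epsilon/(2c)$ gives
$$O\big(N^{\epsilon\delta/2}\,N^{1-\delta}\,N^{(1-\epsilon)\delta}\big)=O\big(N^{1-\epsilon\delta/2}\big)$$
queries. All profiles together have length $O(NH)$. Tabulating them and the rules makes the program explicit. ∎

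Define the *degree* of a formula over $\{\max,+\}$ as follows. A variable has degree $1$, degrees are added at a $+$ gate, and the largest degree is taken at a $\max$ gate.

**Corollary 6.** *For every $\epsilon>0$ there is $\delta>0$ such that every formula over $\{\max,+\}$ with $N$ leaves and degree at most $N^{1-\epsilon}$ can be evaluated with $O(N^{1-\delta})$ quantum queries.*

*Proof.* Replace leaves by edges, $+$ by series composition and $\max$ by parallel composition, and negate the inputs. The resulting graph has treewidth at most $2$, and its depth is the degree of the formula. ∎

For example, take a one-player game tree with chance nodes, known rational probabilities and unknown integer payoffs. Multiply each payoff by the probabilities along its branch and by a common denominator. The chance nodes become $+$ gates, and the degree is the largest number of leaves reachable under one strategy. So the exact value of the game has a polynomial speedup whenever each strategy reaches at most $N^{1-\epsilon}$ of the $N$ leaves.

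### 4.2 Lower bounds

The complementary bounds follow from standard reductions.

**Theorem 7.** *For every $G$, the problem $\mathrm{Dist}_G$ requires $\Omega(N)$ randomized queries and $\Omega(\ell)$ quantum queries, even with weights in $\{0,\dots,\ell+1\}$.*

*Proof.* Given bits $y_e$, let the edge $e=(p,q)$ have weight $\operatorname{lev}(q)-\operatorname{lev}(p)-y_e$. The distance is less than $\operatorname{lev}(z)-\operatorname{lev}(a)$ exactly when some $y_e$ is $1$. This computes the OR of $N$ bits, which needs $\Omega(N)$ randomized queries.

For the quantum bound, use $\ell$ input bits as the weights along a path with $\ell$ edges from $a$ to $z$. Give all other edges weight $\ell+1$. The distance is the sum of the bits, and their parity needs $\Omega(\ell)$ quantum queries [6]. ∎

Theorems 5 and 7 together give the following characterization.

**Corollary 8.** *On a family of graphs of bounded treewidth, $\mathrm{Dist}_G$ has quantum query complexity $N^{1-\Omega(1)}$ if and only if the depth is $N^{1-\Omega(1)}$. Its randomized query complexity is $\Theta(N)$.*

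## 5 A subquadratic algorithm for the largest common subtree

Let $T_1$ and $T_2$ be rooted trees with at most $n$ nodes each and at most $d$ children per node. Their *product tree* consists of the pairs $p=(p_1,p_2)$ of nodes of equal depth. The parent of a pair is the pair of the parents. A set of children of $p$ is a *matching* if its first coordinates are distinct and its second coordinates are distinct.

An *alignment at $p$* is a connected subset of the product tree with top node $p$, in which the included children of each member form a matching. Alignments at the root are exactly the isomorphisms between root-containing subtrees of $T_1$ and $T_2$. Each pair $p$ has a score $x_p$, and the score of an alignment is the sum over its members.

With all scores equal to $1$, the best score is the size of the largest common subtree. For the top-down edit distance, let $x_p$ be the cost of deleting $p_1$ and inserting $p_2$, minus the cost of relabelling $p_1$ as $p_2$. The cost of the cheapest top-down mapping is then the total cost of deleting $T_1$ and inserting $T_2$, minus the best score. For ordered trees, allow only matchings that preserve the order. The proof below is unaffected.

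**Theorem 9.** *For every $d$ there is $\delta>0$ with the following property. If each score is an integer of polylogarithmic length, available by a query or computable in polylogarithmic time, then the best score of an alignment at the root can be computed in quantum time $O(n^{2-\delta})$.*

*Proof.* The product tree may be deep, and it is too large to write down. We decompose it implicitly, in the manner of Brent's formula balancing [9].

**Pieces.** A *piece* $(p,q)$ is the subtree of the product tree at $p$, with the subtree at a proper descendant $q$ removed. We call $q$ the *hole*. We also allow pieces $(p,\bot)$ with no hole.

Let $\mu(p)$ be the product of the sizes of the subtrees at $p_1$ and $p_2$, and let $\mu(\bot)=0$. Then $\mu(p)$ exceeds the sum of $\mu$ over the children of $p$. The *size* of the piece $(p,q)$ is $S=\mu(p)-\mu(q)\ge1$.

To split a piece, take its deepest node $u$ with $\mu(u)-\mu(q)>S/2$. If there is a hole, consider only ancestors of $q$. In either case the candidates form a path starting at $p$, so $u$ is well defined. The children of the piece in our program are:

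- a leaf for $u$, with input $x_u$ and grade $u_2$;
- the *upper piece* $(p,u)$, if $u\ne p$;
- a *lower piece* for each child $u'\ne q$ of $u$, with top node $u'$, which keeps the hole $q$ if $q$ lies below $u'$.

Start from the whole product tree and split recursively. The upper piece has size less than $S/2$. A lower piece has size at most $S/2$, except possibly when it has no hole and $(p,q)$ has one. In that case its size is at most $S$, and is halved by the next split.

Sizes thus halve every two steps, and $H\le4\log n+2$. Every pair becomes a leaf exactly once, so $N\le n^2$. The grades are the nodes of $T_2$, so we can take $\ell=n$.

**States and rules.** Let $Z(p)$ be the set of nodes in the subtree of $T_2$ at $p_2$. A piece $(p,q)$ has the following states.

- The *closed* state has support $Z(p)$. It represents the best alignment at $p$ inside the piece.
- If there is a hole, the *open* state has support $Z(p)\setminus Z(q)$. It represents the best alignment at $p$ that contains $q$ and otherwise lies inside the piece. The score of $q$ is not counted.

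A closed alignment that avoids $u$ is described by the rule consisting of the closed state of the upper piece.

A closed alignment that contains $u$ uses a matching $M$ of children of $u$ with $q\notin M$. For each such $M$ there is a rule consisting of the open state of the upper piece (if that piece exists), the leaf $u$, and the closed states of the lower pieces at the members of $M$.

An open alignment contains $u$, and its matching $M$ contains the child $u^*$ of $u$ on the way to $q$. Its rules are formed in the same way, except that $u^*$ contributes the open state of its piece, or nothing if $u^*=q$.

These rules cover all alignments, and each rule combines alignments into an alignment. The sets $Z(p)\setminus Z(u)$, $\{u_2\}$ and $Z(u')$ for $u'\in M$ are pairwise disjoint, because $M$ is a matching. In a rule of the open state, all supports also avoid $Z(q)$. So this is a graded program of width $d^2+2$.

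**Explicitness.** Precompute subtree sizes and preorder numbers in both trees, and sort the nodes of each depth in preorder. Binary search then counts the descendants of a node at a given depth in time $O(\log n)$.

For $\tau\in Z(p)$, the number of leaves of grade $\tau$ below the piece $(p,q)$ is the number of descendants of $p_1$ at the depth of $\tau$. If $\tau\in Z(q)$, we subtract the corresponding number for $q_1$.

A piece contains the parent of each of its nodes other than $p$. Hence the grades in a profile form a connected subtree of $T_2$ with top node $p_2$. A depth-first search lists them in time $\tilde O(1)$ per grade, since the degree is bounded.

To obtain the rules, find $u$ by walking up from $q$, or down from $p$ if there is no hole. The nodes of the piece on this walk have distinct grades, and these grades occur in the profile of each state of the piece. So the program is explicit.

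Theorem 1 with $\gamma=1/8$ now gives time
$$\tilde O\big(n^{\delta/2}\,n^{2(1-\delta)}\,n^\delta\big)=\tilde O\big(n^{2-\delta/2}\big).\qquad\blacksquare$$

When the scores are given by an oracle, this is a provable speedup. Two complete binary trees have $\Theta(n^2)$ pairs, and each pair belongs to some alignment at the root. For scores in $\{0,1\}$, deciding whether the best score is positive is the OR function, which needs $\Omega(n^2)$ randomized queries.

## 6 Directions for future work

1. **The grid and edit distance.** The directed grid is graded by its antidiagonals and has $\ell=O(\sqrt N)$. The only hypothesis of Theorem 5 that it lacks is bounded treewidth. An $r\times r$ block has $\Theta(r^2)$ boundary states, and our algorithm runs a search for each requested state. Can the planarity of the grid replace the bound on the number of states?
2. **The true exponent.** We have made no attempt to optimize $\delta$. What is the quantum query complexity of the alternating binary $(\max,+)$ formula?
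3. **Removing the grades.** Does a polynomial speedup hold for every dynamic program of bounded width whose solutions use at most $N^{1-\epsilon}$ inputs? Does Theorem 9 extend to unordered trees of unbounded degree?

## A Proof of Lemma 2

We use amplitude amplification with unknown success probability [10, Theorem 3]. Given a quantum algorithm that succeeds with probability $p>0$, it produces a successful outcome after an expected $O(1/\sqrt p)$ calls to the algorithm and its inverse. If $p=0$, it never stops. Its state stays in the plane spanned by the successful and unsuccessful parts of the algorithm's output. The outcome is therefore distributed as the original output conditioned on success.

Maxima keeps a *record* for each group, initially $-\infty$. A *trial* picks a uniformly random item and runs the procedure on it, with all measurements deferred. The trial succeeds if the output exceeds the record of the item's group. A *round* uses amplitude amplification to obtain a successful trial, and updates that record. The algorithm performs rounds until its budget of $c_0g\sqrt m$ calls runs out, and then returns the records. This gives the first part of the lemma.

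For the second part, call item $i$ *live* if $b_i$ exceeds the record of its group. All records are correct once no item is live. We bound the expected number of calls until this happens, ignoring the budget.

Suppose $y\ge1$ items are live. A trial succeeds with probability between $y/(2gm)$ and $y/(gm)$. So a round takes an expected $O(\sqrt{gm/y})$ calls. It returns any given live item, with its exact value, with probability at least $1/(2y)$.

Number the live items of each group $1,2,\dots$ in nondecreasing order of $b_i$. If the item numbered $j$ is returned with its exact value, at least $j$ items stop being live. Fewer than $y/2$ live items have a number below $y/(2g)$. Thus, with probability at least $1/4$, a round decreases $y$ by at least $\max(1,y/(2g))$.

Let $Y$ be a power of two. At most $\min(Y,2g)$ such decreases take $y$ out of the range $(Y/2,Y]$. The expected number of rounds that start in this range is therefore at most $4\min(Y,2g)$. The expected total number of calls is
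$$\sum_{Y=1,2,4,\dots}O\Big(\min(Y,g)\sqrt{gm/Y}\Big)=O(g\sqrt m).$$
Take $c_0$ to be twice the implied constant. By Markov's inequality, with probability at least $1/2$ no item is live when the budget runs out. ∎
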